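\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\mathbb I}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\re}{\rho^\varepsilon}
\newcommand{\ue}{u^\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\dw}{\mathrm d_2}
\newcommand{\dbl}{\mathrm d_{BL}}
\DeclareMathOperator{\tr}{tr}
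\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Relaxation of finite-energy solutions of the Euler--Riesz system\\ to the fractional porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the high-force limit of the damped Euler--Riesz system on $\T^d$ or $\R^d$ in the whole Riesz range $0<\alpha<d$. We prove that finite-energy weak solutions converge strongly, along a subsequence, to a weak solution of the fractional porous medium equation. No regularity is assumed for either equation, and vacuum and ill-prepared data are allowed. In the pressureless and repulsive case, solutions in our class exist for all data of finite energy. The subsequence cannot be avoided in the plane, whereas on the line, for repulsive forces, the whole family converges at the optimal rate $\sqrt\e$. For regular limits, we extend the error estimate of Choi and Jeong to weak solutions and to attractive forces of any strength.
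\end{abstract}

\section{Introduction}

\subsection{The systems}

This paper concerns the limit $\e\to0$ in the damped Euler--Riesz system
\begin{equation}\label{ER}
\left\{
\begin{aligned}
&\pa_t\re+\nb\cdot(\re\ue)=0,\\
&\e\pa_t(\re\ue)+\e\nb\cdot(\re\ue\otimes\ue)+c_P\nb(\re)^\gamma=-\re\ue+c_K\re\nb\Lambda^{\alpha-d}\re
\end{aligned}
\right.
\end{equation}
on $\Omega=\R^d$ or $\T^d=\R^d/\mathbb Z^d$. Here $\Lambda=(-\Delta)^{1/2}$, $0<\alpha<d$, $\gamma\ge1$, $c_P\ge0$, and the mass is one. We write $\Lambda^{\alpha-d}\rho=K\star\rho$, so that $K(x)=c_{\alpha,d}|x|^{-\alpha}$ on $\R^d$. The force is repulsive for $c_K<0$ and attractive for $c_K>0$. The free energy is
\[
\cF(\rho)=c_P\cH(\rho)-\frac{c_K}2\iint K(x-y)\,\rho(dx)\rho(dy),\qquad \cH(\rho)=\int_\Omega\cU(\rho)\,dx,
\]
with $\cU(\rho)=\rho^\gamma/(\gamma-1)$ for $\gamma>1$ and $\cU(\rho)=\rho\ln\rho$ for $\gamma=1$. Setting $\e=0$ gives its gradient flow, the fractional porous medium equation \cite{CV}:
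\begin{equation}\label{PM}
\pa_t\rho+\nb\cdot(\rho u)=0,\qquad \rho u=-c_P\nb\rho^\gamma+c_K\rho\nb\Lambda^{\alpha-d}\rho .
\end{equation}

Choi and Jeong \cite{CJ} justified this limit, with a rate, for $d-2<\alpha<d$. They assume that both solutions are regular and that $u$ is Lipschitz. In the attractive case they also need a uniform $L^\gamma$ bound and a small $c_K$. Alves, Carrillo and Choi \cite{ACC} allow weak solutions of \eqref{ER} with pressure, for $\alpha<d-1$, $\gamma\ge1+\alpha/d$ and small $|c_K|$, when the limit is a strong solution bounded away from vacuum. See \cite{AH} for two species and \cite{C,GGSW,LT} for Poisson coupling. These works use modulated energies, and so need a regular limit. For smooth data without vacuum, the repulsive isothermal Euler--Poisson system is treated globally in time in \cite{CJu}. For the damped Euler equations in one dimension, convergence of weak solutions goes back to \cite{MM}.

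Regularity of the limit is a serious restriction. When $c_P=0$ and $\alpha>d-2$, the field $\nb\Lambda^{\alpha-d}\rho$ fails to be Lipschitz across the free boundary even for the Barenblatt solution of \cite{BIK}. Our main purpose is to justify the limit from the energy inequality alone.

\subsection{Methodology}

The energy bounds the nonlinear terms of \eqref{ER} only as divergences of finite measures. We must show that they leave no defect in the limit.

\medskip
\noindent\textbf{Pressureless case.} A repulsive force is the divergence of a nonnegative stress, so Serre's compensated integrability \cite{S1} applies. This observation is due to Serre \cite{S2} for Vlasov equations, and it was developed for Euler--Riesz systems in \cite{AGT}. Closest to our argument, Alves and Tzavaras \cite{AT} apply it to the pressureless Euler--Riesz system and study lower bounds for the resulting functional. We first project the space-time tensor onto $k=\lfloor\alpha\rfloor+1$ space dimensions and average it at a scale $r$. We then bound from below the $k$-th eigenvalue of the stress of an arbitrary measure in a cube. It follows that the interaction energy carried by scales below $r$ is bounded by a power of $r$, uniformly in $\e$.

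\medskip
\noindent\textbf{Pressure case.} For smooth solutions one can test the momentum equation with an optimal transport map, as in \cite{CCT}, and use displacement convexity \cite{Mc}. Such maps are not Lipschitz and cannot be paired with an attractive stress. We use instead a barycentric transport problem of the kind studied in \cite{GNT,GJ}, whose optimal map is Lipschitz. We show that this map still satisfies the convexity inequality and is admissible for weak solutions. For the error estimate, we control the attractive energy by a small multiple of the modulated internal energy plus a large multiple of the Wasserstein distance. This removes the smallness of $c_K$.

\medskip
\noindent\textbf{Notation.} Throughout, $0<\e\le1$ and
\[
s=\frac{d-\alpha}2,\qquad \theta=\frac{2d}{2d-\alpha},\qquad k=\lfloor\alpha\rfloor+1\le d,\qquad \sigma=\frac{k-\alpha}{k+1}>0 .
\]
We write $\dw$ for the Wasserstein distance on $\cP_2(\Omega)$ and $\dbl$ for the bounded Lipschitz distance. We set $\cU(a|b)=\cU(a)-\cU(b)-\cU'(b)(a-b)$ and $\cH(\rho|\bar\rho)=\int\cU(\rho|\bar\rho)\,dx$. Constants $c,C>0$ do not depend on $\e$, except in Section \ref{ssec:ex}. Statements about moments concern $\R^d$ only. The force acts on a field $v$ with bounded gradient by
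\[
\cV_\rho(v)=c_P\int\rho^\gamma\nb\cdot v\,dx+\frac{c_K}2\iint\nb K(x-y)\cdot(v(x)-v(y))\,\rho(dx)\rho(dy).
\]

\subsection{Main results}

Data have \emph{finite energy} if $\re_0\in\cP_2(\Omega)$, $\ue_0\in L^2(\re_0)$, and both terms of $\cF(\re_0)$ are finite. When $c_P=0$, densities may be singular measures.

\begin{definition}\label{def}
A \emph{finite-energy solution} of \eqref{ER} on $[0,T]$ consists of narrowly continuous curves $\re(t)\in\cP_2(\Omega)$ and $m^\e(t)=\re\ue(t)$ starting from such data, and a weakly measurable family $R^\e(t)$ of positive semidefinite matrix-valued measures. With $\Pi^\e=\re\ue\otimes\ue+R^\e$ and $\cK^\e=\tr\Pi^\e(\Omega)$, we require:
\begin{itemize}
\item[(a)] $\cK^\e$, $\iint K\re\re$ and $c_P\int|\cU(\re)|$ belong to $L^\infty(0,T)$;
\item[(b)] $\pa_t\re+\nb\cdot m^\e=0$ in distributions, and for $t_1<t_2$ and $v\in C^1_c([0,T]\times\Omega;\R^d)$,
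\begin{equation}\label{weak}
\e\Big[\int v\cdot m^\e\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\Big(\int(\e\pa_tv-v)\cdot m^\e+\e\int\nb v:\Pi^\e+\cV_{\re}(v)\Big)dt;
\end{equation}
\item[(c)] for a.e.\ $t$,
\begin{equation}\label{energy}
\frac\e2\cK^\e(t)+\cF(\re(t))+\int_0^t\cK^\e\le E_0^\e:=\frac\e2\int\re_0|\ue_0|^2+\cF(\re_0).
\end{equation}
\end{itemize}
A \emph{weak solution} of \eqref{PM} is a solution $\rho\in C([0,T];\cP_2(\Omega))$ of the continuity equation with $\int_0^T\!\int\rho|u|^2<\infty$, with the last two bounds in (a), and with $\int v\cdot\rho u=\cV_\rho(v)$ for a.e.\ $t$ and all $v\in C_c^1(\Omega;\R^d)$.
\end{definition}

The usual weak solutions with energy inequality are those with $R^\e=0$. By a cutoff, the weak formulations extend to $C^1$ fields of linear growth with bounded gradient.

\begin{theorem}\label{thm1}
Let $d\ge1$, $0<\alpha<d$ and $T>0$. Consider finite-energy solutions of \eqref{ER}, along a sequence $\e\to0$, with $\sup_\e E_0^\e<\infty$ and $\dw(\re_0,\rho_0)\to0$. Assume one of the following:
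\begin{itemize}
\item[(i)] repulsive case: $c_K<0$, $c_P\ge0$ and $\gamma\ge1$;
\item[(ii)] attractive case: $c_K,c_P>0$ and $\gamma>1+\alpha/d$;
\item[(iii)] attractive case with bounded internal energy: $c_K,c_P>0$, $\gamma\ge\theta$ and $M=\sup_{\e,t}\|\re(t)\|_{L^\gamma}<\infty$. If $\gamma=\theta$, assume also $c_KM^{2-\gamma}\le c_*c_P$ for a small $c_*=c_*(d,\alpha)>0$.
\end{itemize}
Then there are a subsequence and a weak solution $\rho$ of \eqref{PM} with $\rho(0)=\rho_0$ such that
\[
\sup_{0\le t\le T}\dw(\re,\rho)+\int_0^T\Big(\|\re-\rho\|_{\dot H^{-s}}^2+\dbl(\re\ue,\rho u)\Big)dt\to0 .
\]
If $c_P>0$ and $\gamma>1$, then also $\re\to\rho$ in $L^\gamma((0,T)\times\Omega)$. Moreover, $\cF(\rho(t))+\int_0^t\!\int\rho|u|^2\le\limsup E_0^\e$ for a.e.\ $t$.
\end{theorem}

We turn to rates. Call a weak solution of \eqref{PM} \emph{regular} if $\rho$ and $u=-\nb(c_P\cU'(\rho)-c_KK\star\rho)$ are bounded, and if $u$, $K\star\rho$ and $c_P\cU'(\rho)$ are $C^1$ in $(t,x)$ with bounded derivatives. Set
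\[
\cE_0=\e\int\re_0|\ue_0-u(0)|^2+c_P\cH(\re_0|\rho_0)+\|\re_0-\rho_0\|_{\dot H^{-s}}^2+\dw^2(\re_0,\rho_0).
\]

\begin{theorem}\label{thm2}
{\rm(i)} Let $\max\{d-2,0\}<\alpha<d$ and let $\rho$ be a regular solution on $[0,T]$. Suppose either that $c_K<0$, or that $c_K,c_P>0$ are arbitrary and one of the following holds:
\begin{itemize}
\item[(a)] $\theta\le\gamma\le2$, where for $\gamma=\theta$ we consider only solutions with $\re\in C([0,T];\dot H^{-s})$;
\item[(b)] $2<\gamma\le\frac{2-s}{1-s}$ and $\nb\rho^{(\gamma-1)/2}$ is bounded;
\item[(c)] $\gamma>2$ and $\inf\rho>0$.
\end{itemize}
Then there are $C,\eta_0>0$ such that every finite-energy solution with $\cE_0+\e\le\eta_0$ satisfies
\[
\esssup_{0\le t\le T}\Big(\dw^2(\re,\rho)+\|\re-\rho\|^2_{\dot H^{-s}}+c_P\cH(\re|\rho)\Big)+\int_0^T\!\!\int\re|\ue-u|^2\le C(\cE_0+\e^2).
\]
{\rm(ii)} Let $\Omega=\R$ in Theorem \ref{thm1} (i). Then the weak solution with datum $\rho_0$ is unique, and with no further assumption
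\[
\sup_{0\le t\le T}\dw(\re,\rho)\le C\big(\dw(\re_0,\rho_0)+\sqrt\e\big).
\]
The power of $\e$ is optimal.
\end{theorem}

\begin{theorem}\label{thm3}
Let $c_P=0$ and $c_K<0$.
\begin{itemize}
\item[(i)] For all $d\ge1$, $0<\alpha<d$, $\e$, $T$ and all finite-energy data, \eqref{ER} has a finite-energy solution.
\item[(ii)] Let $\Omega=\R^2$ and $0<\alpha<1$. There is a sequence as in Theorem \ref{thm1}, with $\ue_0=0$ and $\cF(\re_0)\to\cF(\rho_0)$, that has two different limit points.
\end{itemize}
\end{theorem}

\subsection{Remarks}

\begin{enumerate}
\item[(i)] In the pressureless and repulsive case, Theorems \ref{thm1} and \ref{thm3} give a relaxation limit under hypotheses on the data only. The generalized solutions of \cite{CDGS,Ch} allow a defect measure in the interaction force. Ours have only the kinetic defect $R^\e$, and our theorems do not cover those larger classes.
\item[(ii)] The $L^\gamma$ bound in Theorem \ref{thm1} (iii) and the smallness at $\gamma=\theta$ are already assumed in \cite{CJ}. Theorem \ref{thm2} (i) needs neither. In exchange, its initial error must be small, and it contains $\dw^2(\re_0,\rho_0)$ in the attractive case too.
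\item[(iii)] With the interaction terms omitted, the proof of Theorem \ref{thm1} applies to $c_K=0$. It gives strong subsequential convergence of finite-energy solutions of the damped Euler equations to the porous medium equation, for all $d\ge1$ and $\gamma>1$.
\item[(iv)] We do not prove existence when $c_P>0$. Also, the datum $\rho_0$ in Theorem \ref{thm3} (ii) is a singular measure. We do not decide whether the limit is unique for bounded data when $d\ge2$.
\end{enumerate}

Section \ref{sec:est} contains the estimates that are uniform in $\e$. Sections \ref{sec:p1}, \ref{sec:p2} and \ref{sec:p3} prove the three theorems.

\section{Energy estimates}\label{sec:est}

In this section we work under the hypotheses of Theorem \ref{thm1} and drop the superscript $\e$.

We first split the kernel by scales. Let $\Gamma_\ell(z)=e^{-|z|^2/\ell^2}$, and choose $c_0$ so that $c_0\int_0^\infty\ell^{-\alpha-1}\widehat\Gamma_\ell(\xi)\,d\ell=|\xi|^{\alpha-d}$. With $\Gamma_\ell$ periodized when $\Omega=\T^d$, put
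\begin{gather*}
K_r=c_0\int_0^r\ell^{-\alpha-1}\Gamma_\ell\,d\ell,\qquad K^r=K-K_r,\qquad G_\rho(\ell)=\iint\Gamma_\ell(x-y)\,\rho(dx)\rho(dy),\\
I_r(\rho)=\iint K_r(x-y)\,\rho(dx)\rho(dy)=c_0\int_0^r\ell^{-\alpha-1}G_\rho(\ell)\,d\ell .
\end{gather*}
The kernel $K^r$ is smooth and bounded with all its derivatives, and $I_r$ is a nonnegative quadratic form. Young's inequality for $p>\theta$, and the Hardy--Littlewood--Sobolev inequality for $p=\theta$, give
\begin{equation}\label{HLS}
I_r(f)\le Cr^{2d(1/\theta-1/p)}\|f\|_{L^p}^2,\qquad \theta\le p\le2,\quad r\le2 .
\end{equation}
We identify measures on $\T^d$ with periodic measures on $\R^d$. With $z=x-y$ and $w_r(z)=2c_0\int_0^r\ell^{-\alpha-3}e^{-|z|^2/\ell^2}d\ell$, define the stress
\[
S_r[\rho]=\frac12\iint_{\R^d\times\R^d}w_r(z)\,z\otimes z\Big(\int_0^1\delta_{y+\tau z}\,d\tau\Big)\rho(dx)\rho(dy)\ge0 .
\]
Since $v(x)-v(y)=\int_0^1\nb v(y+\tau z)z\,d\tau$ and $ae^{-a}\le Ce^{-a/4}$ for $a\ge0$, we have
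\begin{equation}\label{split}
\cV_\rho(v)=\int_\Omega\nb v:(c_P\rho^\gamma\Id-c_KS_r[\rho])+c_K\int_\Omega v\cdot(\nb K^r\star\rho)\,\rho,\qquad \tr S_r[\rho](\Omega)\le CI_{2r}(\rho).
\end{equation}

\begin{lemma}\label{lem:en}
We have $\int_0^T\cK\le C$ and, for all $t\le t'$ in $[0,T]$,
\[
\e\int\rho|u|^2+I_2(\rho)+c_P\int|\cU(\rho)|+\int|x|^2\rho\le C,\qquad \dw(\rho(t),\rho(t'))\le\int_t^{t'}\cK^{1/2}\le C|t-t'|^{1/2}.
\]
\end{lemma}
\begin{proof}
The first bound on $\dw$ holds for any solution of the continuity equation \cite[Theorem 8.3.1]{AGS}. It gives $(\int|x|^2\rho)^{1/2}\le C+C(\int_0^t\cK)^{1/2}$. In each of the three cases,
\[
\cF(\rho)\ge c\Big(I_2(\rho)+c_P\int|\cU(\rho)|\Big)-C-C\Big(\int|x|^2\rho\Big)^{1/2}.
\]
In case (i) this is clear for $\gamma>1$, and for $\gamma=1$ it follows from $\int\rho(\ln\rho)_-\le C+\int|x|\rho$. In case (ii), \eqref{HLS} and interpolation give $I_2(\rho)\le C(\int\rho^\gamma)^{\alpha/(d(\gamma-1))}$, and the exponent is less than one. In case (iii), $I_2(\rho)$ and $\cH(\rho)$ are bounded. Inserting this in \eqref{energy} gives the bounds for a.e.\ $t$. Lower semicontinuity extends them to all $t$.
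\end{proof}

The goal of this section is the following pair of estimates.

\begin{proposition}\label{prop:P}
Let $c_P>0$, $\gamma>1$, $\nu\in\cP_2\cap L^\gamma$ and $r\le1$. For $t_1<t_2$ put $D=\max_{[t_1,t_2]}\dw(\rho(t),\nu)$. Then
\[
c_P\int_{t_1}^{t_2}\big(\cH(\rho)-\cH(\nu)\big)dt\le C_1\int_{t_1}^{t_2}\big(|c_K|I_{2r}(\rho)+\e\cK\big)dt+D\Big(C\sqrt\e+\int_{t_1}^{t_2}(\cK^{1/2}+C_r)\,dt\Big),
\]
where $C_1$ depends only on $d,\alpha,\gamma$, and $C_r=|c_K|\|\nb K^r\|_{L^\infty}$.
\end{proposition}

\begin{proposition}\label{prop:K}
Let $c_K<0$. Then $\|I_r(\rho)\|_{L^{1+1/k}(0,T)}\le Cr^\sigma$ for all $r\le1$.
\end{proposition}

\subsection{Internal energy estimate}

\begin{lemma}[A Lipschitz test field]\label{lem:field}
Let $\gamma>1$, $L=d+\frac1{\gamma-1}$ and $\nu\in\cP_2\cap L^\gamma$. To each $\rho\in\cP_2(\Omega)$ one can assign an $L$-Lipschitz field $v_\rho:\Omega\to\R^d$ so that
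\begin{gather}
\|v_\rho\|_{L^2(\rho)}\le\dw(\rho,\nu),\qquad \|v_\rho-v_{\rho'}\|_{L^2(\rho)}\le2(L+1)\,\dw(\rho,\rho'),\label{f1}\\
\int\rho^\gamma\nb\cdot v_\rho\,dx\ge\cH(\rho)-\cH(\nu)\qquad\text{if }\rho\in L^\gamma.\label{f2}
\end{gather}
\end{lemma}
\begin{proof}
\emph{Construction.} Consider random vectors $X,Y\in\R^d$ with laws $\rho$ and $\nu$. On the torus, laws and conditioning are understood modulo $\mathbb Z^d$. Minimize
\[
L\,\E|Y-X|^2+\E|v(X)|^2,\qquad v(X)=\E[Y-X\,|\,X],
\]
over the laws of $(X,Y-X)$ on $\Omega\times\R^d$. The second term is the supremum of $\E[2\phi(X)\cdot(Y-X)-|\phi(X)|^2]$ over bounded continuous $\phi$. Hence the sublevel sets are narrowly compact, and we can fix a minimizer. By Jensen's inequality the minimum lies between $(L+1)\|v\|^2_{L^2(\rho)}$ and $(L+1)\dw^2(\rho,\nu)$. This is the first bound in \eqref{f1}.

The field $v$ depends linearly on the law. Differentiating along segments of laws, we see that the minimizer also minimizes $\E[L|Y-X|^2+2v(X)\cdot(Y-X)]$ with $v$ frozen. Equivalently, it minimizes $\E|Y-W|^2$, where $W=X-v(X)/L$. By gluing, every coupling of the law of $W$ with $\nu$ comes from a competitor. Thus $(W,Y)$ is an optimal coupling for the quadratic cost. There is therefore a lower semicontinuous convex $f$ with $Y\in\pa f(W)$ a.s., and $f-|\cdot|^2/2$ is periodic in the case of the torus \cite{AGS,Co}. Since $\pa f(W)$ is closed and convex, also $X+v(X)\in\pa f(W)$.

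For every $x\in\R^d$ there is a unique pair $(w(x),\Theta(x))$ with
\[
\Theta(x)\in\pa f(w(x)),\qquad Lw(x)+\Theta(x)=(L+1)x .
\]
Indeed $\Theta(x)=\nb f_{1/L}((1+1/L)x)$, where $f_{1/L}$ is the Moreau envelope of $f$. So $\Theta$ is an $(L+1)$-Lipschitz gradient of a convex function. By uniqueness, $W=w(X)$ and $X+v(X)=\Theta(X)$. We set $v_\rho(x)=\Theta(x)-x$. This field is $L$-Lipschitz, and periodic on the torus.

\emph{Stability.} Take $X,X'$ with laws $\rho,\rho'$ and $\E|X-X'|^2=\dw^2(\rho,\rho')$. Given $(X,X')$, draw $Y-X$ and $Y'-X'$ from the conditional laws of the two minimizers. Optimality gives $\E|Y-W|^2\le\E|Y'-W|^2$ and $\E|Y'-W'|^2\le\E|Y-W'|^2$. Adding, we get $\E[(W-W')\cdot(Y-Y')]\ge0$. Put $Z=\Theta(X)-\Theta'(X')$ and condition on $(X,X')$ to find
\[
\E\big[((L+1)(X-X')-Z)\cdot Z\big]\ge0 .
\]
Hence $(\E|Z|^2)^{1/2}\le(L+1)\dw(\rho,\rho')$. The Lipschitz bound for $\Theta'$ completes the proof of \eqref{f1}.

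\emph{Convexity inequality.} Let $\rho\in L^\gamma$, and let $B$ be the set of $x$ at which the conditional law of $Y-X$ is not a Dirac mass. For $\rho$-a.e.\ $x\in B$, the map $\Theta$ is differentiable at $x$ and there is $y\in\pa f(w(x))$ with $y\ne\Theta(x)$. The function $x'\mapsto(w(x')-w(x))\cdot(\Theta(x')-y)$ is nonnegative and vanishes at $x$. Its gradient at $x$ is therefore zero, so $\nb w(x)$ is singular. Thus $L+1$ is an eigenvalue of $\nb\Theta(x)\ge0$, and
\begin{equation}\label{onB}
1-(\gamma-1)\nb\cdot v_\rho\le1-(\gamma-1)(L+1-d)\le0\qquad\rho\text{-a.e.\ on }B.
\end{equation}
Outside $B$ we have $Y=\Theta(X)$, so $\Theta_\#(\rho\mathbf 1_{B^c})\le\nu$. By the area formula, $\det\nb\Theta>0$ holds $\rho$-a.e.\ on $B^c$, and $\nu(y)$ is at least the sum of $\rho/\det\nb\Theta$ over the preimages of $y$ in $B^c$. Since $\det\nb\Theta\le\exp(\nb\cdot v_\rho)$, we obtain
\[
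\int\nu^\gamma\ge\int_{B^c}\rho^\gamma(\det\nb\Theta)^{1-\gamma}\ge\int_{B^c}\rho^\gamma\big(1-(\gamma-1)\nb\cdot v_\rho\big).
\]
By \eqref{onB} we may replace $B^c$ by $\Omega$ in the last integral. This is \eqref{f2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:P}]
Divide $[t_1,t_2]$ into intervals of length $h$. At each node $t$, mollify $v_{\rho(t)}$ at scale $h^2$, and let $v^h$ interpolate these fields linearly in time. Then $v^h$ is admissible in \eqref{weak} and $L$-Lipschitz in $x$. By \eqref{f1} and Lemma \ref{lem:en}, for $t$ in an interval $J$ of the partition,
\[
\|v^h(t)-v_{\rho(t)}\|_{L^2(\rho(t))}\le C\sqrt h,\qquad \|\pa_tv^h(t)\|_{L^2(\rho(t))}\le\frac{2(L+1)}h\int_J\cK^{1/2}+Ch .
\]
In particular $|\int_{t_1}^{t_2}\!\int\pa_tv^h\cdot m|\le2(L+1)\int_{t_1}^{t_2}\cK+o(1)$ as $h\to0$. We also have $\|v^h\|_{L^2(\rho)}\le D+o(1)$ and $\e\|u\|_{L^2(\rho)}\le C\sqrt\e$. So \eqref{weak} and \eqref{split} bound $c_P\int_{t_1}^{t_2}\!\int\rho^\gamma\nb\cdot v^h$ by the right-hand side of the proposition plus $o(1)$.

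Fix $t$. The fields $v^h(t)$ are bounded in $W^{1,\infty}_{\rm loc}$. Each weak-$\star$ limit point equals $v_{\rho(t)}$ a.e.\ on $\{\rho(t)>0\}$, and hence has the same gradient a.e.\ there. Thus $\int\rho^\gamma\nb\cdot v^h\to\int\rho^\gamma\nb\cdot v_{\rho(t)}$. Dominated convergence and \eqref{f2} finish the proof.
\end{proof}

\subsection{Interaction energy estimate}

Let $\lambda_1\ge\dots\ge\lambda_d$ denote the eigenvalues of a symmetric matrix. The parameter $\delta$ in the next lemma is needed only in Section \ref{ssec:ex}.

\begin{lemma}[Lower bound on the stress]\label{lem:cube}
Let $\mu\ge0$ be a finite measure on a cube $Q\subset\R^d$ of side $r\le1$. For $0<\delta\le r$,
\[
r^{-\alpha}\mu(Q)^2\le C\lambda_k\big((S_1-S_\delta)[\mu](\R^d)\big)+C\delta^{-\alpha}G_\mu(\delta).
\]
If $I_1(\mu)<\infty$, then $r^{-\alpha}\mu(Q)^2\le C\lambda_k(S_1[\mu](\R^d))$.
\end{lemma}
\begin{proof}
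Use coordinates in which $(S_1-S_\delta)[\mu](\R^d)={\rm diag}(\lambda_1,\dots,\lambda_d)$. Then
\[
\lambda_i=\frac{c_0}2\int_\delta^1\ell^{-\alpha-1}G_i(\ell)\,d\ell,\qquad G_i(\ell)=\iint\frac{2z_i^2}{\ell^2}\Gamma_\ell(z)\,\mu(dx)\mu(dy)\ge0,
\]
and $\sum_iG_i=\ell G_\mu'$. The function $(1-2z_i^2/\ell^2)\Gamma_\ell=-\frac{\ell^2}2\pa_i^2\Gamma_\ell$ has a nonnegative Fourier transform, so $G_i\le G_\mu$. Since $k-1\le\alpha$,
\[
\sum_{i\ge k}G_i\ge\ell G_\mu'-\alpha G_\mu=\ell^{\alpha+1}(\ell^{-\alpha}G_\mu)'.
\]
Integrating over $(\delta,r)$ gives $d\lambda_k\ge\frac{c_0}2(r^{-\alpha}G_\mu(r)-\delta^{-\alpha}G_\mu(\delta))$. As $G_\mu(r)\ge e^{-d}\mu(Q)^2$, the first claim follows. Since $G_\mu$ is nondecreasing, $\delta^{-\alpha}G_\mu(\delta)\le CI_{2\delta}(\mu)$. This tends to zero with $\delta$ if $I_1(\mu)<\infty$.
\end{proof}

We recall Serre's inequality \cite{S1,S2}. Let $A\in L^1(\R^{1+k})$ be a compactly supported field of positive semidefinite $(1+k)\times(1+k)$ matrices whose row-wise divergence is a finite measure. Then $\int(\det A)^{1/k}\le C\|\Div A\|^{1+1/k}$, where the norm is the total variation. Write $\Div A=(D_0,D')$, with $D_0$ the time component. Apply the inequality to $A(t/\lambda,y)$, with its time-time entry multiplied by $\lambda$ and its spatial block divided by $\lambda$. This gives $\int(\det A)^{1/k}\le C\lambda^{-1/k}(\lambda\|D_0\|+\|D'\|)^{1+1/k}$. Optimizing in $\lambda$,
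\begin{equation}\label{serre}
\int_{\R^{1+k}}(\det A)^{1/k}\le C\|D_0\|^{1/k}\|D'\| .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:K}]
Take cutoffs $\zeta\in C_c^\infty(0,T)$ and $\chi\in C_c^\infty(\R^d)$ with values in $[0,1]$, with $\int|\zeta'|\le2$ and $\|\chi\|_{C^2}\le C$. On the torus, $\chi$ is fixed and equals one on $[0,1]^d$. On $\R^d$, it equals one on an arbitrarily large cube. Set
\[
A=\zeta\chi\begin{pmatrix}\rho&m^{\mathsf T}\\ m&\Pi+\e^{-1}(c_P\rho^\gamma\Id+|c_K|S_1[\rho])\end{pmatrix}.
\]
Without the cutoffs, the divergence is $(0,\e^{-1}(c_K\rho\nb K^1\star\rho-m))$. Lemma \ref{lem:en} and \eqref{split} therefore give
\begin{equation}\label{div}
\|D_0\|\le C,\qquad\|D'\|\le C/\e .
\end{equation}

Fix $r=2^{-j}\le1$ and $J\subset\{1,\dots,d\}$ with $|J|=k$. Let $P_J:\R^d\to\R^k$ be the coordinate projection. Keep the rows and columns of $A$ indexed by time and by $J$, and push them forward by $P_J$. Then convolve in $y\in\R^k$ with a mollifier at scale $r$ that is at least $cr^{-k}$ on $[-r,r]^k$. The resulting tensor $A^J$ is integrable, compactly supported and positive semidefinite. It satisfies \eqref{div}, because derivatives in the discarded directions integrate to zero.

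Let $Q$ run over the half-open dyadic cubes of side $r$ in $[0,1)^d$ for the torus, and in $\{\chi=1\}$ for $\R^d$. Put $\Sigma_Q=S_1[\rho|_Q](\R^d)$, and let $\Sigma_Q^J$ be its $J\times J$ block. Each $S_1[\rho|_Q]$ is carried by $Q$, and $S_1[\rho]\ge\sum_QS_1[\rho|_Q]$. Hence
\[
A^J(t,y)=B+\begin{pmatrix}0&0\\0&\Sigma\end{pmatrix},\qquad\Sigma=\frac{c\zeta}{\e r^k}\sum_{Q:\,y\in P_JQ}\Sigma_Q^J,
\]
where $B\ge0$, and $B_{00}\ge c\zeta r^{-k}\rho(Q)$ for each $Q$ in the sum. Taking a Schur complement gives $\det A^J\ge B_{00}\det\Sigma$. Since $\det^{1/k}$ is superadditive on positive semidefinite $k\times k$ matrices,
\[
(\det A^J)^{1/k}\ge\frac{c\,\zeta^{1+1/k}}{\e r^{k+1}}\sum_Q\mathbf 1_{P_JQ}(y)\,\rho(Q)^{1/k}(\det\Sigma^J_Q)^{1/k}.
\]
We integrate and apply \eqref{serre} and \eqref{div}. The factors $1/\e$ cancel. Next we sum over $J$. The sum $\sum_J\det\Sigma_Q^J$ is the $k$-th elementary symmetric function of the eigenvalues, so it is at least $\lambda_k(\Sigma_Q)^k$. Removing the cutoffs by Fatou's lemma, we find
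\begin{equation}\label{eig}
\int_0^T\sum_Q\rho(Q)^{1/k}\lambda_k(\Sigma_Q)\,dt\le Cr,
\end{equation}
where the cubes now partition $\Omega$.

Gaussian decay and $2\rho(Q)\rho(Q')\le\rho(Q)^2+\rho(Q')^2$ give $G_\rho(r)\le C\sum_Q\rho(Q)^2$. By Jensen's inequality with weights $\rho(Q)$, Lemma \ref{lem:cube} and \eqref{eig},
\begin{equation}\label{Gr}
\int_0^TG_\rho(r)^{1+1/k}dt\le C\int_0^T\sum_Q\rho(Q)^{2+1/k}dt\le Cr^{\alpha+1}.
\end{equation}
Thus $\|G_\rho(r)\|_{L^{1+1/k}(0,T)}\le Cr^{\alpha+\sigma}$ for dyadic $r$, and by monotonicity for all $r\le1$. The proposition follows from the definition of $I_r$ and Minkowski's inequality.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:p1}

By Lemma \ref{lem:en} and the Arzel\`a--Ascoli theorem, along a subsequence $\re(t)\to\rho(t)$ narrowly for every $t$, and $m^\e\rightharpoonup m$ as measures on $[0,T]\times\Omega$. Lower semicontinuity gives $m=\rho u$ with $\int_0^t\!\int\rho|u|^2\le\liminf\int_0^t\cK^\e$, and $\rho$ inherits the bounds on the density in Lemma \ref{lem:en}. In particular $\int_0^TI_r(\rho)\,dt\to0$ as $r\to0$. The continuity equation passes to the limit. We shall show that
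\begin{gather}
\lim_{r\to0}\limsup_{\e\to0}\int_0^TI_r(\re)\,dt=0,\label{c1}\\
\re\to\rho\quad\text{in }L^\gamma((0,T)\times\Omega)\qquad\text{if }c_P>0\text{ and }\gamma>1.\label{c2}
\end{gather}

\subsection{Pressureless and repulsive case}

Here \eqref{c1} follows from Proposition \ref{prop:K}, and \eqref{c2} is void. We deduce the theorem from \eqref{c1} and \eqref{c2} by an argument valid in all cases.

With $g=\re-\rho$ we have $\|g\|_{\dot H^{-s}}^2\le2I_r(\re)+2I_r(\rho)+\iint K^rgg$. For fixed $r$, the last term is bounded and tends to zero for every $t$. Thus $g\to0$ in $L^2(0,T;\dot H^{-s})$. Along a further subsequence the interaction energies converge for a.e.\ $t$. The energy inequality then follows from \eqref{energy} and the lower semicontinuity of $\cH$.

Let $v\in C_c^1(\Omega;\R^d)$. By \eqref{split}, \eqref{c1}, \eqref{c2} and narrow convergence,
\[
b^\e:=\e\int\nb v:\Pi^\e+\cV_{\re}(v)\to\cV_\rho(v)\quad\text{in }L^1(0,T).
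\]
By \eqref{weak}, the function $y^\e=\int v\cdot m^\e$ satisfies
\[
y^\e(t)=e^{-t/\e}y^\e(0)+\frac1\e\int_0^te^{-(t-\tau)/\e}b^\e(\tau)\,d\tau,\qquad\e|y^\e(0)|\le C\sqrt\e .
\]
Hence $y^\e\to\cV_\rho(v)$ in $L^1(0,T)$. This shows that $\int v\cdot m=\cV_\rho(v)$, so $\rho$ is a weak solution. The test functions defining $\dbl$ are totally bounded on compact sets, and $\int_0^T(|m^\e|+|m|)(\{|x|>n\})\,dt\le C/n$. Therefore $\int_0^T\dbl(m^\e,m)\,dt\to0$.

On $\R^d$ the same argument applies to $v=x$, because $\cV_\rho(x)=dc_P\int\rho^\gamma-\frac{\alpha c_K}2\|\rho\|^2_{\dot H^{-s}}$. It shows that $\frac d{dt}\int|x|^2\re\to\frac d{dt}\int|x|^2\rho$ in $L^1(0,T)$, so the second moments converge. On either domain, $\dw(\re(t),\rho(t))\to0$ for every $t$. The convergence is uniform by equicontinuity.

\subsection{Pressure case}

Property \eqref{c1} follows from Proposition \ref{prop:K} if $c_K<0$. If $\gamma>\theta$, it follows from \eqref{HLS} with $p=\min\{\gamma,2\}$. It remains to prove \eqref{c2}, and \eqref{c1} at the attractive endpoint.

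Let $\gamma>1$. Divide $[0,T]$ into intervals $J_i$ of length $\tau$, and choose $t_i\in J_i$ with $\tau\cH(\rho(t_i))\le\int_{J_i}\cH(\rho)\,dt$. Let $\eta$ be a mollifier at scale $\sqrt\tau$. We apply Proposition \ref{prop:P} on $J_i$ with $\nu=\eta\star\re(t_i)$, for which $D\le C\sqrt\tau$. As $\e\to0$, these probability densities stay bounded and converge pointwise, hence in $L^1$ and in $L^\gamma$. So $\cH(\nu)\to\cH(\eta\star\rho(t_i))\le\cH(\rho(t_i))$. We sum over $i$, let $\e\to0$, and then let $\tau\to0$. For every $r\le1$ this gives
\begin{equation}\label{defect}
c_P\limsup_{\e\to0}\int_0^T\big(\cH(\re)-\cH(\rho)\big)dt\le C_1|c_K|\limsup_{\e\to0}\int_0^TI_{2r}(\re)\,dt .
\end{equation}
If \eqref{c1} holds, the right-hand side tends to zero with $r$. Since $\re\rightharpoonup\rho$ in the uniformly convex space $L^\gamma((0,T)\times\Omega)$, we obtain \eqref{c2}.

Finally let $c_K>0$ and $\gamma=\theta\in(1,2)$. Put $\Xi=\limsup\int_0^T\|g\|^2_{L^\gamma}dt$. By weak convergence, we may replace $\cH(\re)-\cH(\rho)$ in \eqref{defect} by $\cH(\re|\rho)$. Taylor's formula and H\"older's inequality give $\|g\|_{L^\gamma}^2\le CM^{2-\gamma}\cH(\re|\rho)$, as in \cite{CJ}. By \eqref{HLS}, $I_{2r}(\re)\le2I_{2r}(\rho)+C\|g\|_{L^\gamma}^2$. Letting $r\to0$ yields $\Xi\le C(d,\alpha)c_*\Xi$. For small $c_*$ we get $\Xi=0$, which implies both \eqref{c1} and \eqref{c2}. \qed

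\section{Proof of Theorem \ref{thm2}}\label{sec:p2}

\subsection{Regular limits}

Here $0<s<1$. We write
\[
g=\re-\rho,\qquad H=\cH(\re|\rho),\qquad N=\|g\|_{\dot H^{-s}}^2,\qquad \cK_{\rm rel}=\int\re|\ue-u|^2+\tr R^\e(\Omega),
\]
and omit the terms with $H$ when $c_P=0$.

\begin{lemma}[Modulated energy inequality]\label{lem:mod}
For small $\e$ and a.e.\ $t$,
\[
c_PH-\frac{c_K}2N+\frac12\int_0^t\cK_{\rm rel}\le C(\cE_0+\e^2)+C\int_0^t(c_PH+N).
\]
\end{lemma}
\begin{proof}
This is the computation of \cite{CJ,LT} in weak form. Let $\psi=c_P\cU'(\rho)-c_KK\star\rho$ and $K_u(x,y)=\nb K(x-y)\cdot(u(x)-u(y))$. The flow $\Phi_t$ of $u$ transports $\rho$. Differentiating along it gives $\frac d{dt}\cF(\rho)=-\cV_\rho(u)=-\int\rho|u|^2$ and
\[
(\pa_t+u\cdot\nb)\psi=-c_P\gamma\rho^{\gamma-1}\nb\cdot u-c_K\int K_u(\cdot,y)\rho(y)\,dy .
\]
We have
\[
\frac\e2\cK_{\rm rel}+c_PH-\frac{c_K}2N=\frac\e2\cK^\e+\cF(\re)-\cF(\rho)-\e\int u\cdot m^\e+\frac\e2\int|u|^2\re-\int\psi g .
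\]
Use \eqref{energy}, \eqref{weak} with $v=u$, and the two continuity equations. With $R^\e(0)=0$, the increment of this quantity over $[0,t]$ is at most the time integral of
\begin{align*}
&-\cK_{\rm rel}-\e\int\nb u:\big(\re(\ue-u)\otimes(\ue-u)+R^\e\big)-\e\int\re(\ue-u)\cdot(\pa_tu+u\cdot\nb u)\\
&\qquad-\Big(\cV_{\re}(u)-\cV_\rho(u)+\int g\,(\pa_t+u\cdot\nb)\psi\Big).
\end{align*}
For small $\e$, the first line is at most $-\frac12\cK_{\rm rel}+C\e^2$. The last bracket equals
\[
c_P(\gamma-1)\int\cU(\re|\rho)\nb\cdot u+\frac{c_K}2\iint K_u\,gg .
\]

It remains to prove $|\iint K_ugg|\le C\|\nb u\|_{L^\infty}N$. On $\R^d$ this is in \cite{CJ,Sy}; the following argument covers both domains. For smooth $g$, put $\phi=K\star g$. The singular integral formula for $\Lambda^{2s}$ and an integration by parts give
\[
\iint K_ugg=2\int(\Lambda^{2s}\phi)\,u\cdot\nb\phi=-c\int_\Omega\int_{\R^d}|\phi(x)-\phi(y)|^2\,\nb_{(x,y)}\cdot\frac{(u(x),u(y))}{|x-y|^{d+2s}}\,dy\,dx .
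\]
The boundary term on $|x-y|=\delta$ is $O(\delta^{2-2s})$ and disappears. The divergence is bounded by $C\|\nb u\|_{L^\infty}|x-y|^{-d-2s}$, and $\|\phi\|_{\dot H^s}^2=N$, so the bound holds. For general $g$ we mollify. The contribution of $K^r$ converges, and that of $K_r$ is at most $CI_{2r}(\re+\rho)$ uniformly in the mollification. We then let $r\to0$.
\end{proof}

\begin{lemma}[Interpolation]\label{lem:int}
Assume (a), (b) or (c). For each $\delta>0$ there are $C_\delta,\eta>0$ such that
\[
N\le\delta H+C_\delta\,\dw^2(\re,\rho)\qquad\text{whenever }N\le\eta .
\]
\end{lemma}
\begin{proof}
Using an optimal coupling in both variables, we get $N\le I_r(g)+\|\nb^2K^r\|_{L^\infty}\dw^2(\re,\rho)$. So it suffices to estimate $I_r(g)$ for one value of $r$.

In case (a), $\cU(\re|\rho)\ge cg^2$ where $\re\le2\|\rho\|_{L^\infty}$, and $\cU(\re|\rho)\ge c|g|^\theta$ elsewhere. Splitting $g$ accordingly, \eqref{HLS} gives $I_r(g)\le Cr^{2s}H+CH^{2/\theta}$. Since $\theta<2$, this is at most $\delta H$ if $r$ is small and $H\le h_0$ for a small $h_0$. If $H>h_0$, the claim holds with $\eta=\delta h_0$.

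For $\gamma>2$ we have $\cU(\re|\rho)\ge c\varrho^{\gamma-2}g^2$, where $\varrho=\max\{\re,\rho\}$. In case (c) this gives $I_r(g)\le Cr^{2s}H$, which suffices.

In case (b), put $a=2/(\gamma-1)$. The upper bound on $\gamma$ says that $a\ge2-2s$, or equivalently $2s/a\ge\gamma-2$. We have $I_1(g)=c\int_0^1\ell^{2s-1}\|\varphi_\ell\star g\|_{L^2}^2\,d\ell$, where $\varphi_\ell$ is the Gaussian of mass one with $\varphi_\ell\star\varphi_\ell$ proportional to $\Gamma_\ell$. Let $\Theta$ be the optimal map from $\rho$ to $\re$, and let $D(y)$ be the distance from $y$ to $\Theta(y)$. Fix $\lambda\ge1$ and set
\[
\chi=\min\big\{1,(2-\rho^{1/a}/(\lambda\ell))_+\big\},\qquad\rho_1=\rho\mathbf 1_{D\le\ell},\qquad\rho_2=\rho-\rho_1 .
\]
Then $|\nb\chi|\le C/\ell$, and
\[
g=(1-\chi)g+\chi(\Theta_\#\rho_2-\rho_2)+\chi(\Theta_\#\rho_1-\rho_1).
\]
Where $\chi>0$ we have $\rho\le(2\lambda\ell)^a$, and hence $\Theta_\#\rho_2\le\re\le2\max\{(2\lambda\ell)^a,g\}$. For $D(y)\le\ell$,
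\[
\big|\chi(\Theta(y))\varphi_\ell(x-\Theta(y))-\chi(y)\varphi_\ell(x-y)\big|\le\frac{CD(y)}\ell\,\varphi_{2\ell}(x-y)\mathbf 1_{\rho(y)\le(C\lambda\ell)^a}.
\]
By Young's convolution inequality,
\[
\|\varphi_\ell\star g\|_{L^2}^2\le C\int_{\varrho\ge(\lambda\ell)^a}g^2+C(\lambda\ell)^a\int_{D>\ell}\rho+\frac C{\ell^2}\int_{\rho\le(C\lambda\ell)^a}\rho^2D^2 .
\]
Multiply by $\ell^{2s-1}$, use $\ell^{2s-1+a}\le\ell$, and integrate over $(0,1)$:
\[
I_1(g)\le C\int\min\{1,\lambda^{-a}\varrho\}^{2s/a}g^2+C_\lambda\int\big(\rho+\rho^{2-(2-2s)/a}\big)D^2\le C\lambda^{-a(\gamma-2)}H+C_\lambda\dw^2(\re,\rho).
\]
We conclude by taking $\lambda$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} (i)]
The curve $(\Phi_t^{-1})_\#\re(t)$ solves a continuity equation whose velocity has $L^2$ norm at most $C\cK_{\rm rel}^{1/2}$. Hence, as in \cite{FK},
\[
\dw(\re(t),\rho(t))\le Cz(t),\qquad z(t)=\dw(\re_0,\rho_0)+\int_0^t\cK_{\rm rel}^{1/2}.
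\]
For every $\beta>0$ we have $z^2\le\cE_0+\beta\int_0^t\cK_{\rm rel}+\beta^{-1}\int_0^tz^2$. Let $Z=c_PH+N+z^2+\int_0^t\cK_{\rm rel}$. If $c_K<0$, Lemma \ref{lem:mod} gives
\begin{equation}\label{gron}
Z(t)\le C(\cE_0+\e^2)+C\int_0^tZ\qquad\text{for a.e.\ }t,
\end{equation}
and Gr\"onwall's lemma concludes the proof.

Let $c_K>0$. The function $N$ is continuous: by assumption if $\gamma=\theta$, and by \eqref{HLS} and narrow continuity if $\gamma>\theta$. Apply Lemma \ref{lem:int} with $\delta=c_P/c_K$, and let $[0,t_*]$ be the maximal interval on which $N\le\eta$. There $\frac{c_K}2N\le\frac{c_P}2H+Cz^2$. Taking $\beta$ small, we obtain \eqref{gron} on $[0,t_*]$. Thus $N\le C(\cE_0+\e^2)\le\eta/2$ on this interval if $\eta_0$ is small. Hence $t_*=T$.
\end{proof}

\subsection{The line}

\begin{proof}[Proof of Theorem \ref{thm2} (ii)]
Let $\rho$ be any weak solution with datum $\rho_0$; Theorem \ref{thm1} provides one. Let $X(t,q)$ and $Y(t,q)$, $q\in(0,1)$, be the quantile functions of $\re$ and $\rho$. These measures have finite interaction energy and so have no atoms. We use the standard facts \cite{AGS,NS} that $\dw(\re,\rho)=\|X-Y\|_{L^2(0,1)}$, that $X,Y\in H^1(0,T;L^2(0,1))$, and that $\dot X=\ue\circ X$. The last formula defines $\dot X$ at every time. With $\pa_q$ the a.e.\ derivative,
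\[
\cF(\re)=c_P\int_0^1\pa_qX\;\cU(1/\pa_qX)\,dq+\frac{|c_K|}2\iint K(X(q)-X(q'))\,dq\,dq'.
\]
For nondecreasing $\phi$, define
\[
\cW(\phi)=c_P\int_0^1(\pa_qX)^{-\gamma}\pa_q\phi\,dq+\frac{|c_K|}2\iint|K'(X(q)-X(q'))|\,|\phi(q)-\phi(q')|\,dq\,dq'.
\]
The functions $a\,\cU(1/a)$ and $K(a)$ are convex for $a>0$. Therefore $\cW(X)-\cW(Y)\le\cF(\rho)-\cF(\re)$.

Let $\phi(t,q)$ be smooth on $[0,T]\times[0,1]$ and nondecreasing in $q$. Let $\rho_\delta,m_\delta,\Pi_\delta$ be the convolutions of $\re,m^\e,\Pi^\e$ with an even mollifier $\eta_\delta$, and let $F_\delta$ be the distribution function of $\rho_\delta$. We test \eqref{weak} with $v=\eta_\delta\star\phi(t,F_\delta)$. Since $\pa_tF_\delta=-m_\delta$,
\[
\int\pa_tv\,m^\e+\int\pa_xv\,\Pi^\e=\int(\pa_t\phi)(t,F_\delta)\,m_\delta+\int(\pa_q\phi)(t,F_\delta)\,(\rho_\delta\Pi_\delta-m_\delta^2).
\]
The last integral is nonnegative by the Cauchy--Schwarz inequality. As $\delta\to0$, $F_\delta$ converges uniformly in $x$. Both integrands in $\cV_{\re}(v)$ are nonnegative and converge a.e. Fatou's lemma gives
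\[
\int_0^t\cW(\phi)\le\e\big[\langle\dot X,\phi\rangle\big]_0^t+\int_0^t\langle\dot X,\phi-\e\pa_t\phi\rangle,
\]
with the scalar product of $L^2(0,1)$. This extends to $\phi=Y$. Indeed, reflect $Y$ in $t$, dilate it slightly in $q$, and mollify. The approximations converge in $H^1(0,T;L^2)$ and their $q$-derivatives converge a.e., so Fatou's lemma applies again.

The test field $v=x$ gives $\int_0^t\cW(X)=\e[\langle\dot X,X\rangle]_0^t+\int_0^t(\langle\dot X,X\rangle-\e\cK^\e)$. Subtracting,
\[
\e\big[\langle\dot X,X-Y\rangle\big]_0^t+\int_0^t\langle\dot X,X-Y\rangle\le\int_0^t\Big(\cF(\rho)-\cF(\re)+\e\cK^\e-\e\langle\dot X,\dot Y\rangle\Big).
\]
The same argument for $\rho$, with $\e=0$, gives $\int_0^t\langle\dot Y,Y-X\rangle\le\int_0^t(\cF(\re)-\cF(\rho))$. Adding, we find
\[
\Big[\tfrac12\|X-Y\|_{L^2}^2+\e\langle\dot X,X-Y\rangle\Big]_0^t\le C\e .
\]
Since $\e\|\dot X\|_{L^2}\le C\sqrt\e$, the estimate follows. Applied to two weak solutions of \eqref{PM}, the argument gives uniqueness.

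For optimality, take $c_P=0$, $\re_0=\rho_0$ and $\ue_0=\e^{-1/2}$. Solutions exist by Theorem \ref{thm3} (i), and $E_0^\e$ is bounded. The test field $v=1$ shows that the centre of mass of $\re$ moves by $\sqrt\e(1-e^{-t/\e})$, while that of $\rho$ is fixed. Hence $\dw(\re(t),\rho(t))\ge\sqrt\e(1-e^{-t/\e})$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec:p3}

The value of $c_K<0$ plays no role, and we take $c_K=-1$.

\subsection{Existence}\label{ssec:ex}

Here $\e$ is fixed. For small $\kappa>0$, define $\delta\le\kappa$ by $\delta^{\min\{2s,2\}}=\kappa^2$. With a Brownian motion $B$, consider the McKean--Vlasov system
\[
dX=V\,dt+\sqrt{2\kappa}\,dB,\qquad\e\,dV=-\big(V+\nb K^\delta\star\rho(X)\big)dt,\qquad\rho(t)={\rm law}(X(t)),
\]
where $X(0)$ has law $\re_0$ and $V(0)=\ue_0(X(0))$. Its coefficients are Lipschitz, so it has a global solution. Put $m=\rho\,\E[V|X]$ and $\Pi=\rho\,\E[V\otimes V|X]$. By It\^o's formula,
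\begin{gather*}
\pa_t\rho+\nb\cdot m=\kappa\Delta\rho,\qquad\e(\pa_tm+\nb\cdot\Pi-\kappa\Delta m)=-m-\rho\nb K^\delta\star\rho,\\
\frac\e2\cK+\frac12\iint K^\delta\rho\rho+\int_0^t(\cK+\kappa\cD)\le E_0^\e,\qquad\cD=-\iint\Delta K^\delta(x-y)\,\rho(dx)\rho(dy).
\end{gather*}
We show that the interaction energy does not concentrate as $\kappa\to0$. The dissipation $\cD$ controls the smallest scales, and the proof of Proposition \ref{prop:K} controls the others.

Let $\tilde G(\ell)=\ell^{-d}G_\rho(\ell)$. The function $-\Delta\Gamma_\ell=-2\ell^{d-1}\pa_\ell(\ell^{-d}\Gamma_\ell)$ has a nonnegative Fourier transform. Hence $\tilde G'\le0$ and $\cD=2c_0\int_\delta^\infty\ell^{2s-2}|\tilde G'|\,d\ell$. For $\delta\le b\le1$ it follows that
\begin{equation}\label{small}
\begin{gathered}
\delta^{-\alpha}G_\rho(\delta)=\delta^{2s}\Big(\tilde G(1)+\int_\delta^1|\tilde G'|\Big)\le C\kappa^2(1+\cD),\\
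(I_b-I_\delta)(\rho)=c_0\int_\delta^b\ell^{2s-1}\tilde G\,d\ell\le C\big(b^{-\alpha}G_\rho(b)+b^2\cD\big).
\end{gathered}
\end{equation}
The energy inequality bounds $\cK$, $(I_2-I_\delta)(\rho)$ and $\kappa\int_0^T\cD$.

Repeat the proof of Proposition \ref{prop:K} with $S_1-S_\delta$ in place of $S_1$ and with $r\ge\delta$. After projection and mollification, the two Laplacians add at most $C\kappa r^{-2}$ to the norms in \eqref{div}. So \eqref{eig} acquires the factor $(1+\kappa r^{-2})^{1+1/k}$. By \eqref{small}, the error terms of Lemma \ref{lem:cube}, summed over $Q$ and integrated in time, are at most $C\kappa\le Cr\cdot\kappa r^{-2}$. Thus \eqref{Gr} holds with the same factor, and
\[
\int_0^Tr^{-\alpha}G_\rho(r)\,dt\le Cr^\sigma(1+\kappa r^{-2}),\qquad\delta\le r\le1 .
\]
Define $b\ge\delta$ by $b^{2-\sigma/2}=\kappa$. For $r\ge b$ the right-hand side is at most $Cr^{\sigma/2}$. Also $b^2\int_0^T\cD\le Cb^{\sigma/2}$. Together with \eqref{small}, this gives
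\begin{equation}\label{nc}
\int_0^T(I_r-I_\delta)(\rho)\,dt\le Cr^{\sigma/2},\qquad b\le r\le1 .
\end{equation}

Now let $\kappa\to0$, so that $b\to0$. The second moments are bounded, and the equations make $\rho$ and $m$ equicontinuous in time as distributions. Along a subsequence they converge narrowly for every $t$, and $\Pi$ converges weakly-$\star$ as a bounded family of measures. The block matrix formed by $\rho,m,\Pi$ stays positive semidefinite. In the limit, therefore, $m=\rho u$ and $R:=\Pi-\rho u\otimes u\ge0$. We write
\[
\rho\nb K^\delta\star\rho=\rho\nb K^r\star\rho+\nb\cdot(S_r-S_\delta)[\rho].
\]
For fixed $r$ the first term converges. By \eqref{nc}, the stress in the second has space-time mass at most $Cr^{\sigma/2}$. Letting $r\to0$ gives \eqref{weak}. Finally, $K^\delta\ge K^r$ for $\delta\le r$. Lower semicontinuity and monotone convergence then give (a) and (c) of Definition \ref{def}. \qed

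\subsection{Two limit points}

We use the one-dimensional Barenblatt identity \cite{BIK}: for $0<\alpha<1$ there are $c_1,c_2>0$ such that
\[
\int_{-1}^1|x-y|^{-\alpha}(1-y^2)^{(1+\alpha)/2}\,dy=c_1-c_2x^2\qquad\text{for }|x|\le1 .
\]
Let $\rho_*=c(1-|x|^2)_+^{\alpha/2}$ be a probability density on $\R^2$. For $A={\rm diag}(a_1,a_2)$ put $\rho_A=A_\#\rho_*$. Its marginal in the direction $\omega\in\mathbb S^1$ is the dilation by $|A\omega|$ of $c(1-y^2)_+^{(1+\alpha)/2}$. Also $K(x)=c\int_{\mathbb S^1}|x\cdot\omega|^{-\alpha}d\omega$. For $a_1,a_2>0$ we deduce that
\[
\cF(\rho_A)=c\int_{\mathbb S^1}|A\omega|^{-\alpha}d\omega,\qquad-\pa_iK\star\rho_A=f_i(A)x_i,\qquad f_i(A)=c\int_{\mathbb S^1}\frac{\omega_i^2\,d\omega}{|A\omega|^{\alpha+2}},
\]
the second identity holding on the support of $\rho_A$. The formula for $\cF$ also holds for $a_2=0$. Thus $\rho_0=\rho_{{\rm diag}(1,0)}$ has finite energy, and $\rho_{{\rm diag}(1,\e)}\to\rho_0$ in $\dw$ and in energy.

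For the first family, apply part (i) on the line $\{x_2=0\}$ with data $(\rho_0,0)$ and the restricted kernel. The result is also a finite-energy solution in the plane, since \eqref{weak} then involves only the tangential component of $v$ on that line. Every limit point is carried by the line.

For the second family, take $\re=\rho_{A(t)}$, $\ue=\dot AA^{-1}x$ and $R^\e=0$, where
\[
\e\ddot a_i+\dot a_i=a_if_i(A),\qquad a(0)=(1,\e),\qquad\dot a(0)=0 .
\]
The trajectories $A(t)x$ obey Newton's law for \eqref{ER}. So this is a finite-energy solution, with equality in \eqref{energy}. The $a_i$ are nondecreasing. By Lemma \ref{lem:en} they are bounded on $[0,T]$ uniformly in $\e$, and in particular the solution exists up to time $T$. Restricting the integral for $f_2$ to $|\omega_1|\le ca_2$ gives $a_2f_2(A)\ge ca_2^{-\alpha}\ge c'>0$. Hence $a_2(t)\ge c'(t-\e)$, and every limit point is absolutely continuous for $t>0$. Alternating between the two families proves part (ii). \qed

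\end{document}
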